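# Fine faces of a logarithmic scheme: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Poiret and Ranganathan's *The many faces of a logarithmic scheme* says that a coherent log scheme is covered by its fine faces. We construct all faces at once by a universal property. The covering statement then follows from the fact that a field is a group with a zero adjoined. The proof applies to every coherent log scheme, but in general the faces it produces are embedded only étale locally. This is unavoidable: the theorem as printed, with global closed immersions, fails for a fibre product of normal crossings pairs. We recover the printed statement for connected, locally Noetherian log schemes that have a global chart or are fibre products of toric varieties or of simple normal crossings pairs.

## 1. Introduction

### Previous results

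Kato [K, (2.7)] attached to a coherent log scheme $X$ its integralization $X^{\rm int}$. This is a fine log scheme with a closed immersion to $X$, which need not be surjective. To recover the missing points, Poiret and Ranganathan introduced *pointed morphisms*, *faces* and *fine faces*, all recalled in §2. Their main result is the following.

> **Theorem A of [PR].** The fine faces of a coherent log scheme $X$ admit canonical, jointly surjective closed immersions to $X$. One of the fine faces is $X^{\rm int}$.

The only proof I know of is [PR, Proposition 3.22]. It assumes that $X$ is locally Noetherian. Since faces are connected by definition, the last sentence of the theorem also tacitly takes $X$ connected.

That proof replaces $X$ by an étale cover with a chart. It then chooses the smallest face of the chart through a given point and observes that the point lies in the open orbit of that face. The first step is not valid, because a face of an étale cover need not come from a face of $X$. So the argument establishes Theorem A when $X$ has a global chart.

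### What is new

We write $Y\dashrightarrow X$ for a pointed morphism. If $U$ has a chart $P$ and $R$ is a face of $P$, then $U_R$ denotes the closed subscheme where $P\setminus R$ vanishes, with the log structure given by $R$.

**Theorem 1.** *Let $X$ be any coherent log scheme. There are a coherent log scheme $\Phi(X)$ and a pointed morphism $\pi:\Phi(X)\dashrightarrow X$ such that every pointed morphism $Y\dashrightarrow X$ equals $\pi\circ g$ for a unique ordinary morphism $g:Y\to\Phi(X)$. Moreover:*

* *(a) Over any étale $U\to X$ with a chart $P$, we have $\Phi(X)\times_XU=\coprod_R U_R$, where $R$ runs over the finitely many faces of $P$.*
* *(b) The map $\Phi(X)^{\rm int}\to X$ is surjective. Étale locally on $X$ it is a finite disjoint union of closed immersions, so it is finite and unramified.*
* *(c) $X$ is an open and closed log subscheme of $\Phi(X)$. Hence $X^{\rm int}$ is an open and closed log subscheme of $\Phi(X)^{\rm int}$.*

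This is Theorem A with "closed immersion" read étale locally, and with no Noetherian or connectedness hypothesis. The next theorem relates it to the printed statement. Say that a locally Noetherian coherent log scheme $X$ *has embedded faces* if every connected component of $\Phi(X)$ maps to $X$ injectively on geometric points.

**Theorem 2.** *Let $X$ be coherent and locally Noetherian. The faces of $X$ in the sense of [PR] are exactly the connected components of $\Phi(X)$ that map to $X$ injectively on geometric points. Hence Theorem A holds verbatim if $X$ is connected and has embedded faces. The following have embedded faces:*

* *(i) any such $X$ with a global chart;*
* *(ii) normal toric varieties, and regular schemes with the log structure of a simple normal crossings divisor;*
* *(iii) any such $X$ whose log structure is generated by pullbacks along morphisms $X\to Y_i$, where each $Y_i$ has embedded faces.*

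Case (iii) includes locally Noetherian fibre products $Y_1\times_BY_2$ and other finite limits.

The printed statement cannot be proved in general, because it is false.

**Theorem 3.** *There is a connected affine complex surface $X$ with a coherent log structure, and an irreducible component $E\subset X$, with the following property. If $Y$ is fine and $Y\dashrightarrow X$ is a closed immersion on underlying schemes, then its image misses the generic point of $E$. In particular, the fine faces of $X$ are not jointly surjective. One can take $X$ to be a fibre product of smooth varieties with normal crossings log structures.*

So no other definition of fine faces as closed subschemes with pointed morphisms to $X$ would rescue the printed statement.

The simplification comes from defining faces by what maps to them. Canonicity and gluing then follow from uniqueness of universal objects. The surjectivity argument needs no étale reduction, minimal face, orbit decomposition or choice of connected component. The whole proof of Theorem 1, including the construction, is §3. It uses three standard facts and no result of [PR].

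### Credit

Pointed log structures appear in work of Huszar, Marcus and Ulirsch [HMU]. The local models $U_R$ are those of [PR], and our surjectivity argument is a chart-free form of their observation about open orbits.

The universal property is the logarithmic analogue of that of the *corner functor* of Joyce [J] and Francis-Staite–Joyce [FJ]. That functor is right adjoint to the inclusion of interior maps into all smooth maps. Having embedded faces is analogous to being a manifold with faces. Gillam and Molcho [GM] construct a related boundary of a log space from the faces of its charts.

## 2. Definitions and standard facts

Monoids are commutative and written multiplicatively. A *log scheme* $X$ is a scheme with a log structure $\alpha:M_X\to\mathcal O_X$ on its étale site. A *chart* is a homomorphism $P\to\Gamma(X,M_X)$, with $P$ finitely generated, that identifies $M_X$ with the log structure associated with $P\to\mathcal O_X$. A log scheme is *coherent* if it has charts étale locally. It is *fine* if these charts can be taken integral, that is, cancellative.

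We use the following facts.

**(F1) Charts** [K, (1.3), (1.4)]. If $U$ has a chart $P$, a morphism $Y\to U$ is the same as a morphism of schemes $f$ together with a homomorphism $P\to\Gamma(Y,M_Y)$ lifting $p\mapsto f^*\alpha(p)$.

**(F2) Integralization** [K, (2.4), (2.7)]. For coherent $X$, every morphism from a fine log scheme to $X$ factors uniquely through the fine log scheme $X^{\rm int}$. On a chart $P$, the map $X^{\rm int}\to X$ is the base change of the closed immersion $\operatorname{Spec}\mathbb Z[P^{\rm int}]\to\operatorname{Spec}\mathbb Z[P]$. The stalks of a fine log structure are cancellative.

**(F3) Étale descent** [SGA1, Exp. VIII]. Affine morphisms, étale sheaves and morphisms of schemes glue along étale covers. Being finite, unramified, an open immersion or a closed immersion is étale local on the target.

### Pointed morphisms

For a log scheme $Y$, let $M_Y^+=M_Y\sqcup\{\infty\}$ be the disjoint union of sheaves. Thus a section of $M_Y^+$ equals $\infty$ on an open and closed subset and is a section of $M_Y$ on the complement. Make $\infty$ absorbing and put $\alpha(\infty)=0$. Then $M_Y^+$ is a log structure.

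A *pointed morphism* $Y\dashrightarrow X$ is a morphism of log schemes $(Y,M_Y^+)\to X$. Extending by $\infty\mapsto\infty$ recovers [PR, Definition 3.14] and defines composition. Ordinary morphisms are the pointed morphisms that send no germ of $M_X$ to $\infty$.

### Faces

A *face* of a monoid $P$ is a submonoid $R$ such that $pq\in R$ implies $p,q\in R$. Given generators of $P$, a face is generated by the generators it contains. So a finitely generated monoid has finitely many faces.

Suppose $U$ has a chart $P$ and $R$ is a face of $P$. Let $U_R$ be the closed subscheme
$$\{\alpha(p)=0\ \text{ for all } p\in P\setminus R\}\subset U,$$
with the log structure associated with $R\to\mathcal O_{U_R}$. By (F1), it has a pointed morphism $U_R\dashrightarrow U$ given by $p\mapsto p$ for $p\in R$ and $p\mapsto\infty$ otherwise.

A *face* of $X$ is a pointed morphism $F\dashrightarrow X$, with $F$ connected, such that étale locally on $X$ either $F$ is empty or the morphism is isomorphic to some $U_R\dashrightarrow U$. The *fine faces* are the log schemes $F^{\rm int}$. These are [PR, Definitions 3.15 and 3.21]. By (F2) and (F3), both $F\to X$ and $F^{\rm int}\to X$ are closed immersions of schemes.

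## 3. Proof of Theorem 1

**Construction on a chart.** Let $U$ have a chart $P$. By (F1), a pointed morphism $Y\dashrightarrow U$ is a morphism of schemes $f$ together with a homomorphism
$$\theta:P\to\Gamma(Y,M_Y^+)$$
lifting $f^*\alpha$. For $y\in Y$, the set $\{p:\theta(p)\ne\infty\text{ at }y\}$ is a face of $P$. It is locally constant in $y$, because it is determined by the behaviour of finitely many generators. So $Y=\coprod_RY_R$, where $Y_R$ is the open set on which this face equals $R$.

On $Y_R$, the lifting condition for the elements $p\notin R$ says exactly that $f$ factors through the subscheme $U_R$. The remaining datum is a homomorphism $R\to\Gamma(Y_R,M_Y)$ lifting $f^*\alpha$. Any such homomorphism extends to $P$ by $\infty$, since $R$ is a face. By (F1), these data are exactly an ordinary morphism $Y_R\to U_R$. Hence $\Phi(U):=\coprod_RU_R$ has the universal property.

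**Gluing, and (a).** Let $U'\to U$ be étale, with the pulled-back log structure. A pointed morphism to $U'$ is a pointed morphism to $U$ together with a lift of its underlying scheme map. So $\Phi(U)\times_UU'$ has the universal property for $U'$.

Now cover $X$ by étale maps $U_i\to X$ with charts. By uniqueness of universal objects, the $\Phi(U_i)$ are identified over the overlaps, and the identifications satisfy the cocycle condition. Each $\Phi(U_i)$ is affine over $U_i$. By (F3), these schemes, their log structures and their pointed morphisms glue to give $\pi:\Phi(X)\dashrightarrow X$. The unique local factorizations of a pointed morphism $Y\dashrightarrow X$ also glue, so $\pi$ is universal. Including every étale $U\to X$ with a chart in the cover gives (a).

**Proof of (b).** Let $x\in X$ have residue field $K$. Give $Y=\operatorname{Spec}K$ the trivial log structure $\mathcal O_Y^\times$, which is fine. Every element of a field is a unit or zero, so
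$$M_Y^+=\mathcal O_Y^\times\sqcup\{0\}=\mathcal O_Y .$$
Therefore $m\mapsto\alpha(m)(x)$ defines a pointed morphism $Y\dashrightarrow X$ with image $x$. It factors through $\Phi(X)$ by the universal property, and then through $\Phi(X)^{\rm int}$ because $Y$ is fine. This proves surjectivity. The rest of (b) follows from (a), (F2) and (F3).

**Proof of (c).** The identity of $X$ induces a morphism $X\to\Phi(X)$. Over a chart, this is the inclusion of the summand $U_P=U$. Integralization commutes with disjoint unions, which gives the statement about $X^{\rm int}$. ∎

## 4. Proof of Theorem 2

The scheme $\Phi(X)$ is finite over $X$. It is therefore locally Noetherian, and its connected components are open.

**Faces are the embedded components.** A face $F\dashrightarrow X$ induces a morphism $F\to\Phi(X)$. Étale locally on $X$, this is the inclusion of the empty scheme or of a summand $U_R$. So it identifies $F$ with a connected component of $\Phi(X)$. This component is injective on geometric points because $F\to X$ is a closed immersion.

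Conversely, let $W$ be a component that maps to $X$ injectively on geometric points. Let $U\to X$ be étale with a chart, and let $x\in U$. Write $W\times_XU=\coprod_RW_R$, with $W_R$ open and closed in $U_R$. Both $W_R$ and $U_R\setminus W_R$ are closed in $U$, and by injectivity at most one $W_R$ contains $x$.

Delete from $U$ every $W_R$ that does not contain $x$. If some $W_R$ contains $x$, also delete $U_R\setminus W_R$ for that $R$. Over the resulting neighbourhood of $x$, the component $W$ is empty or equals $U_R$. So $W$ is a face.

If $X$ has embedded faces, it follows that $\Phi(X)^{\rm int}$ is the disjoint union of the fine faces of $X$. They are jointly surjective by Theorem 1(b). If $X$ is also connected, one of them is $X^{\rm int}$ by Theorem 1(c). This is Theorem A.

**Case (i).** Every component of $\Phi(X)=\coprod_RX_R$ lies in a single closed subscheme $X_R$.

**Case (ii).** Here $X$ is covered by Zariski open sets $U$ with charts for which every $U_R$ is normal. Indeed, $U_R$ is an orbit closure in the toric case, and an intersection of components of the divisor in the simple normal crossings case. So $\Phi(X)$ is normal, and each connected component $W$ is irreducible. The open subset $W\times_XU$ of $W$ is then empty or irreducible, so it lies in a single $U_R$. Hence $W\to X$ is injective on geometric points.

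**Case (iii).** By Theorem 1(a), a geometric point $w$ of $\Phi(X)$ over a geometric point $x$ of $X$ is determined by the set of elements of $M_{X,x}$ sent to $\infty$ at $w$.

Let $w,w'$ lie over $x$ and in the same component. The composite $\Phi(X)\dashrightarrow X\to Y_i$ induces an ordinary morphism $g_i:\Phi(X)\to\Phi(Y_i)$. The points $g_i(w)$ and $g_i(w')$ lie in one component of $\Phi(Y_i)$ and over one geometric point of $Y_i$, so they are equal.

Thus an element pulled back from $M_{Y_i}$ goes to $\infty$ at $w$ if and only if it goes to $\infty$ at $w'$. These elements and the units generate $M_{X,x}$. Units never go to $\infty$, and a product goes to $\infty$ exactly when one of its factors does. Hence $w=w'$. ∎

## 5. Proof of Theorem 3

**The surface.** Work over $\mathbb C$ and put
$$f=t^2-s^2(1+s),$$
the equation of an irreducible nodal cubic. Let $S=\mathbb A^2_{s,t}$ and $B=\mathbb A^3_{s,t,z}$. Give them the log structures of the normal crossings divisors $\{f=0\}$ and $\{fz=0\}$. These are the étale sheaves of functions invertible off the divisor.

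Consider the maps
$$g:B\to B,\quad (s,t,z)\mapsto(s,t,fz),\qquad\qquad h:S\to B,\quad (s,t)\mapsto(s,t,f).$$
They pull $fz$ back to $f^2z$ and $f^2$ respectively, so they are morphisms of log schemes. Both are morphisms over $S$.

Let $X=B\times_{g,B,h}S$ be the fibre product in log schemes. It is coherent, and its underlying scheme is the fibre product of the underlying schemes [K, (1.6), (2.6)]. The first projection identifies that scheme with the connected surface
$$\{f\cdot(z-1)=0\}\subset\mathbb A^3 .$$
Let $E=\{f=0\}$, which is a reduced irreducible component of $X$.

For a section $m$ of $M_B$, write $[m]$ for its pullback to $M_X$ along the first projection. Pulling $z$ back along the two sides of the cartesian square gives $[f][z]=[f]$.

Let $o\in E$ be the origin. All stalks below are étale stalks. In $\mathcal O_{B,o}$ we have $f=uv$, where
$$u=t-s\sqrt{1+s},\qquad v=t+s\sqrt{1+s}.$$
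The elements $u,v,z$ belong to $M_{B,o}$ and form a regular system of parameters of $\mathcal O_{B,o}$. So each is nonzero in $\mathcal O_{E,o}=\mathcal O_{B,o}/(uv)$, and
$$[u][v][z]=[u][v]\quad\text{in }M_{X,o}.\tag{$*$}$$

**The contradiction.** Suppose $Y$ is fine and $Y\dashrightarrow X$ is a closed immersion whose image contains the generic point of $E$. Since $E$ is reduced, it is a closed subscheme of $Y$. Hence $u,v,z$ are nonzero in $\mathcal O_{Y,o}$.

The pointed morphism gives a homomorphism
$$\theta:M_{X,o}\to M_{Y,o}\sqcup\{\infty\}$$
compatible with $\alpha$. Since $\alpha(\infty)=0$, none of $\theta[u],\theta[v],\theta[z]$ is $\infty$. So $(*)$ gives an equation in the cancellative monoid $M_{Y,o}$, and cancelling yields $\theta[z]=1$. Applying $\alpha$ gives $z=1$ in $\mathcal O_{Y,o}$. But $z$ vanishes at $o$, a contradiction.

Every fine face of $X$ is a fine log scheme with a pointed morphism to $X$ that is a closed immersion. So no fine face contains the generic point of $E$. ∎

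**Remark.** The example shows where the étale reduction in [PR] breaks down. Étale locally at $o$, the surface $X$ has the chart $\langle u,v,z\mid uvz=uv\rangle$. The faces $\langle v,z\rangle$ and $\langle u,z\rangle$ give the two branches $\{u=0\}$ and $\{v=0\}$ of $E$. Globally, these branches belong to a single component of $\Phi(X)$, the normalization of $E$. That component is finite and unramified over $X$, but it is not embedded in $X$.
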